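\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\eps}{\varepsilon}
\newcommand{\psc}{\textsc{Partial Set Cover}}

\title{One Extra Set:\\ A Dichotomy and a Near-Optimal Kernel for Partial Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Weighted Partial Set Cover} asks for the fewest sets whose union reaches a target weight. Kundu, Saha, Saurabh and Upasana proved that, if the semi-ladder index $\Gamma$ is bounded, then a target reachable with $k$ sets can be reached with $k+1$ sets in FPT time. They asked whether such instances have a lossy kernel, even when every element lies in at most three sets. We weaken the hypothesis of their theorem and, separately, strengthen its conclusion.

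First, we obtain the $k+1$ guarantee, deterministically, whenever the \emph{double} semi-ladder index is bounded. This condition permits arbitrarily long ladders and covers weakly closed graphs. It is also necessary in the following sense: if a hereditary class violates it, then the guarantee is W[1]-hard on local combinations of members of the class.

Second, for fixed $\Gamma$ we reduce every weighted instance, in polynomial time, to an unweighted instance of size $(k+2)^{\Gamma^2+O(\Gamma)}$ while losing at most one set. This answers the kernel question. The leading term $\Gamma^2$ of the exponent is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance $\cI=(U,\cF,w,W)$ of \textsc{Weighted Partial Set Cover} consists of a set system $(U,\cF)$, positive rational weights $w$ on $U$, and a target $W$. A \emph{solution} is a subfamily whose union has weight at least $W$. We write $\opt(\cI)$ for the least size of a solution and $N$ for the input size. Deciding whether $\opt(\cI)\le k$ is W[1]-hard already for \textsc{Partial Vertex Cover}~\cite{GNW}. Even on very sparse set systems, therefore, the most one can ask of an FPT algorithm is that it use one extra set.

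Jain et al.~\cite{Jain} achieved this on biclique-free set systems. The main algorithmic theorem of Kundu, Saha, Saurabh and Upasana~\cite{KSSU} extends the guarantee to bounded semi-ladder index. Their paper also shows that it fails at bounded VC-dimension. Two questions remain. Where between these two conditions does the guarantee stop? And can it be obtained by polynomial-time preprocessing?

\medskip\noindent\textbf{A weaker hypothesis.}
We show that a semi-ladder is harmless unless its elements also form a semi-ladder in the opposite order.

\begin{definition}
A \emph{semi-ladder} of order $\ell$~\cite{FPST} consists of elements $e_1,\dots,e_\ell$ and sets $A_1,\dots,A_\ell\in\cF$ such that $e_i\notin A_i$, and $e_j\in A_i$ for $j<i$. A \emph{double semi-ladder} has, in addition, sets $B_1,\dots,B_\ell\in\cF$ such that $e_i\notin B_i$, and $e_j\in B_i$ for $j>i$. The largest orders of these patterns are the \emph{semi-ladder index} and the \emph{double semi-ladder index}.
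\end{definition}

Any ordering of a shattered set is a double semi-ladder, so
\[
\text{VC-dimension}\ \le\ \text{double semi-ladder index}\ \le\ \text{semi-ladder index}.
\]
Both gaps are unbounded, as shown by intervals and by chains of nested sets, respectively. Below, $\tau\ge1$ and $\Gamma\ge1$ are given upper bounds on the double semi-ladder index and the semi-ladder index, and $k\ge1$.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $k$ and a weighted instance $\cI$ of double semi-ladder index at most $\tau$, runs in time $(k+1)^{O(\tau^2k^2)}N^{O(1)}$ and either returns a solution with at most $k+1$ sets or correctly reports that $\opt(\cI)>k$.
\end{theorem}

\noindent\textbf{The boundary.}
A converse needs some closure operation, because intervals have unbounded index and are handled by dynamic programming. We use one that preserves boundedness of each of the three parameters above. A class $\cC$ of set systems is \emph{hereditary} if it is closed under isomorphism and under deleting sets and elements. Let $\cC[r]$ consist of the systems whose universe can be partitioned into \emph{blocks} so that every set meets at most $r$ blocks and, on each block $X$, the traces $S\cap X$ of size at least two form a member of $\cC$. Traces of size one are unrestricted.

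\begin{theorem}\label{thm:dich}
Let $\cC$ be a hereditary class of set systems.
\begin{enumerate}
\item If $\cC$ has bounded double semi-ladder index, then for every fixed $r$ the $k+1$ guarantee is achievable in FPT time on $\cC[r]$.
\item Otherwise, for every fixed $\delta\in(0,1)$, it is W[1]-hard to distinguish $\opt\le k$ from $\opt>k+k^{1-\delta}$ on $\cC[3]$, even with unit weights and $W=|U|$.
\end{enumerate}
\end{theorem}

\noindent\textbf{A stronger conclusion.}
Under the original hypothesis of~\cite{KSSU}, one extra set is enough to obtain a polynomial kernel.

\begin{theorem}\label{thm:kernel}
For every fixed $\Gamma$ there is a deterministic polynomial-time algorithm with the following behaviour. Given $k$ and a weighted instance $\cI$ of semi-ladder index at most $\Gamma$, it either correctly reports that $\opt(\cI)>k$, or outputs a feasible unweighted instance $\cI'$ of $(k+2)^{\Gamma^2+O(\Gamma)}$ bits such that
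\begin{enumerate}
\item[(a)] if $\opt(\cI)\le k$, then $\opt(\cI')\le\opt(\cI)+1$;
\item[(b)] every solution of $\cI'$ with at most $k+1$ sets is a solution of $\cI$.
\end{enumerate}
The set system of $\cI'$ arises from that of $\cI$ by deleting sets and by deleting or duplicating elements.
\end{theorem}

These operations increase neither the semi-ladder index nor the maximum frequency of an element. The theorem yields a $(1+\eps)$-approximate kernel whose size does not depend on $\eps$ (Corollary~\ref{cor:psaks}). Since frequency at most three implies semi-ladder index at most four, this answers both parts of the second open question of~\cite{KSSU}. The exponent is optimal up to the $O(\Gamma)$ term.

\begin{theorem}\label{thm:lower}
Let $\Gamma\ge5$ and $\delta>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the size in Theorem~\ref{thm:kernel} cannot be improved to $O(k^{(\Gamma-3)(\Gamma-4)-\delta})$ bits.
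\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Hypothesis & Time to find $k+1$ sets & Kernel losing one set & Reference\\
\midrule
$K_{d,d}$-free, unweighted & $(kd)^{O(kd)}N^{O(1)}$ & -- & \cite{Jain}\\
semi-ladder index $\Gamma$ & $k^{O(\Gamma k)}N$, randomized & -- & \cite{KSSU}\\
semi-ladder index $\Gamma$ & -- & $(k+2)^{\Gamma^2+O(\Gamma)}$ & Theorem~\ref{thm:kernel}\\
double semi-ladder index $\tau$ & $k^{O(\tau^2k^2)}N^{O(1)}$ & -- & Theorem~\ref{thm:alg}\\
\bottomrule
\end{tabular}
\caption{Additive guarantees for \psc, for $k\ge2$. When $\Gamma$ is bounded, the algorithm of~\cite{KSSU} remains faster than that of Theorem~\ref{thm:alg}.}
\end{table}

\noindent\textbf{Comparison with previous work.}
For \emph{full} covering, both kinds of result were known. Bounded double semi-ladder index amounts to excluding large co-matchings and double ladders. This is the Helly-type condition under which Cheng, Mock and Rossmanith~\cite{CMR} solve \textsc{Dominating Set}, following work on semi-ladder-free classes~\cite{FPST} and weakly closed graphs~\cite{LS}. Their result on partial domination still requires bounded semi-ladder index, and it approximates the number of dominated vertices. Guillemot~\cite{Gui} gave a \textsc{Set Cover} kernel with exponent quadratic in $\Gamma$. Cygan, Grandoni and Hermelin~\cite{CGH} proved a quadratic lower bound on the exponent for degenerate graphs, and our proof of Theorem~\ref{thm:lower} adapts their way of selecting an instance.

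For \emph{partial} covering, lossy kernels such as Manurangsi's~\cite{Man} keep the budget and give up a fraction of the covered weight, so they do not meet a prescribed target. The branching of~\cite{KSSU}, also used by Kar, Saha and Sahu~\cite{KSS}, terminates because each step lengthens a semi-ladder. We replace it with a single ordering of the universe, computed without knowledge of the solution. The same ordering drives Theorems~\ref{thm:alg} and~\ref{thm:kernel}, and it also improves the approximation scheme of~\cite{KSS} for minimizing the uncovered weight.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:lower} contains the lower bounds. Sections~\ref{sec:prelim} and~\ref{sec:safe} set up the tools. Theorems~\ref{thm:alg} and~\ref{thm:kernel} are proved in Sections~\ref{sec:alg} and~\ref{sec:kernel}. Section~\ref{sec:app} gives applications.

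\section{Technical Overview}\label{sec:overview}

\paragraph{The lower bounds.}
By Ramsey's theorem, a long double semi-ladder contains many elements on which we can realize either all complements of singletons, or all prefixes and suffixes. In both cases a block can compare the choices made in two rows of sets. The standard device of a cycle of comparisons then enforces equality. For the kernel lower bound, $O(\Gamma^2t)$ sets suffice to select one of roughly $t^{\Gamma^2}$ instances.

\paragraph{The algorithm.}
For a solution $\cO$, let $\Delta(\cO)$ be the largest weight that one further set can add. The extra set pays for an additive error of order $\Delta(\cO)$, which may be tiny compared with $W$. Given an estimate $\theta$ of $\Delta(\cO)$, we split the universe into three parts:
\begin{itemize}
\item a \emph{forced} part, which $\cO$ covers completely and which a small core represents exactly;
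\item a \emph{middle} part, whose total weight is $\theta$ times a function of the parameters;
\item a \emph{light} part, in which every single set has weight at most $2\theta$.
\end{itemize}
The sets fall into few groups according to their behaviour on the first two parts. In each group, a few representatives suffice for the third. Finally, the target confines $\theta$ to few values.

The forced part comes from \emph{safe} elements, which cannot be missed without missing a noticeable fraction of a given region. We order the universe by repeatedly removing a safe element of the currently heaviest set. Missing an early element makes $\Delta(\cO)$ large, so a prefix of the ordering is forced.

\section{The Boundary and the Kernel Lower Bound}\label{sec:lower}

\subsection{The dichotomy}

Part 1 of Theorem~\ref{thm:dich} follows from Theorem~\ref{thm:alg} and the next lemma.

\begin{lemma}
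If $\cC$ has double semi-ladder index at most $\tau$, then $\cC[r]$ has double semi-ladder index at most $r(\tau+4)+1$.
\end{lemma}
\begin{proof}
Take a double semi-ladder of order $\ell$. The set $A_\ell$ contains $e_1,\dots,e_{\ell-1}$, so some block $X$ contains at least $(\ell-1)/r$ of these elements. Keep their indices, except for the first two and the last two. For each remaining $i$, both $A_i\cap X$ and $B_i\cap X$ have at least two elements. Hence $(\ell-1)/r-4\le\tau$.
\end{proof}

Now let $\cC$ be hereditary with unbounded double semi-ladder index.

\begin{lemma}\label{lem:gadget}
For $X=\{0,\dots,n\}$ and $a\in[n]$, consider the two definitions $P_a=X\setminus\{a\}$ and $P_a=\{0,\dots,a-1\}$. One of them has the following property for every $n$: the sets of size at least two among the $P_a$ and their complements form a member of $\cC$ on $X$.
\end{lemma}
\begin{proof}
In a long double semi-ladder, colour each pair $i<j$ according to whether $e_j\in A_i$ and whether $e_i\in B_j$. Restrict to a monochromatic set of $n+1$ indices, and rename both the indices and the elements as $0,\dots,n$. If either membership holds, the $A_i$ or the $B_i$ give all complements of singletons. Otherwise $A_a$ gives $\{0,\dots,a-1\}$ and $B_{a-1}$ gives its complement. One outcome occurs for infinitely many $n$, and by heredity for all $n$.
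\end{proof}

Under either definition, $0\in P_a$, and $P_a\cup(X\setminus P_b)=X$ holds when $a=b$ and fails when $a<b$.

\paragraph{Comparison construction.}
Take a binary CSP with $p$ constraints, each given by a nonempty list of accepted pairs, in which every variable occurs in a constraint. Satisfiability is W[1]-hard in $p$, since it expresses \textsc{Multicoloured Clique}. Call the variables and the constraints \emph{nodes}. The \emph{labels} of a variable are its values, and the labels of a constraint are its accepted pairs. Number the labels of each node injectively by integers in $[n]$.

A node of degree $g$ in the variable--constraint incidence graph receives $2g$ \emph{rows}, so there are $8p$ rows in total. Each row has one set for every label of its node. A \emph{comparison} from one row to another, with maps $\varphi,\psi$ from their labels to $[n]$, is a fresh block $X$. On this block, the set with label $\alpha$ in the first row has trace $P_{\varphi(\alpha)}$, and the set with label $\beta$ in the second row has trace $X\setminus P_{\psi(\beta)}$. No other set meets the block.

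Arrange the rows of each node in a directed cycle of comparisons, with both maps given by the numbering. For each incident variable $v$ and constraint $c$, add one comparison from a row of $v$ to a row of $c$, and one from a row of $c$ to a row of $v$. Here both maps return the number of the value given to $v$. Use each row in exactly one of these additional comparisons. Every set then meets at most three blocks, so the system belongs to $\cC[3]$.

\begin{proof}[Proof of Theorem~\ref{thm:dich}, part 2]
A satisfying assignment gives a label to every node, and the corresponding $8p$ sets cover all blocks.

Conversely, the element $0$ of a comparison lies only in sets of its first row. Every cover therefore uses every row, and a cover of size $8p$ uses each row once. The chosen numbers do not increase along a cycle, so all rows of a node choose the same label. The additional comparisons force each constraint's label to agree with the labels of its variables. Thus the CSP is satisfiable.

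Finally, take $z=(8p)^{\lceil1/\delta\rceil}$ disjoint copies and put $k=8pz$. The optimum is $k$ if the CSP is satisfiable, and at least $k+z>k+k^{1-\delta}$ otherwise.
\end{proof}

\subsection{The kernel lower bound}

We use the following standard consequence of weak cross-composition.

\begin{proposition}[\cite{DvM,BJK}]\label{prop:comp}
Fix an integer $\beta\ge1$. Suppose that any $t^\beta$ instances of \textsc{3-Dimensional Matching} on a common ground set of size $3s$ can be mapped, in polynomial time, to one instance of a problem $Q$ that expresses their OR and has parameter $k\le t\cdot\mathrm{poly}(s)$. Then, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, for no $\delta>0$ does $Q$ have a polynomial-time compression, into any language, with $O(k^{\beta-\delta})$ bits.
\end{proposition}

\paragraph{Selector construction.}
Put $a=\Gamma-4$ and $b=\Gamma-3$, and let $t\ge2$. Take $t^{ab}$ instances on $X\uplus Y\uplus Z$, where $|X|=|Y|=|Z|=s$. Index them by tuples $\iota=(\iota_1,\dots,\iota_a)$ with $\iota_p\in[t]^b$. The universe consists of $X\cup Y\cup Z$, the \emph{index elements} $(x,p,u)\in X\times[a]\times[t]^b$, and the \emph{row elements} $\rho_{p,q,j}$ for $(p,q,j)\in[a]\times[b]\times[t-1]$. There are two kinds of sets:
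\begin{itemize}
\item for each triple $(x,y,z)$ of instance $\iota$, the \emph{triple set} $\{x,y,z\}\cup\{(x,p,\iota_p):p\in[a]\}$;
\item for each $\rho_{p,q,j}$ and $c\in[t]$, the \emph{selector} $\{\rho_{p,q,j}\}\cup\{(x,p,u):x\in X,\ u_q=c\}$.
\end{itemize}
Let $k=s+ab(t-1)$.

\begin{lemma}
There is a cover by at most $k$ sets if and only if some input has a perfect matching.
\end{lemma}
\begin{proof}
Given a perfect matching of instance $\iota$, take its triple sets. For each $(p,q)$, take selectors with the $t-1$ values $c\ne(\iota_p)_q$ and distinct row elements. This is a cover of size $k$.

Conversely, $X$ and the row elements make up $k$ elements, and every set contains exactly one of them. A cover by at most $k$ sets thus covers each of them once. For each $(p,q)$ its selectors leave some value unused; call it $(\iota_p)_q$. The elements $(x,p,\iota_p)$, $p\in[a]$, must then be covered by the unique chosen triple set containing $x$. So all $s$ chosen triples belong to instance $\iota$, and they cover $X\cup Y\cup Z$.
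\end{proof}

\begin{lemma}
Any disjoint union of copies of this system has semi-ladder index at most $\Gamma$.
\end{lemma}
\begin{proof}
Take a semi-ladder of order $\ell\ge3$. Its elements are distinct, as are its sets, and $A_3,\dots,A_\ell$ all contain $e_1,e_2$. A triple set and a selector share at most one element, so these sets are all of one kind. If they are triple sets, then $\ell-1\le|A_\ell|=a+3$.

If they are selectors, they share an index element $(x,p,u)$. Each is then determined by its row element $\rho_{p,q_i,j_i}$. Suppose that $q_i=q_{i'}$ with $3\le i<i'<\ell$. Then $A_i$ and $A_{i'}$ have the same index elements, so $e_i\in A_{i'}\setminus A_i$ is the row element of $A_{i'}$. But $e_i\in A_\ell$, which gives $A_\ell=A_{i'}$, a contradiction. Hence $q_3,\dots,q_{\ell-1}$ are distinct and $\ell\le b+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply a hypothetical smaller kernel to two disjoint copies of the system, with unit weights, the full universe as target, and budget $2k$. The doubled optimum is even. By (a) and (b), one copy has a cover of size at most $k$ if and only if the kernel outputs an instance of optimum at most $2k+1$. This compression contradicts Proposition~\ref{prop:comp} with $\beta=ab$.
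\end{proof}

\section{Notation and Preliminaries}\label{sec:prelim}

We may assume that every element lies in some set, that $0<W\le w(U)$, and that $k\le|\cF|$. Put $K=k+1$, and call a subfamily \emph{small} if it has at most $K$ sets. For $\cO\subseteq\cF$ write
\[
\cov(\cO)=\bigcup_{S\in\cO}S,\qquad f(\cO)=w(\cov(\cO)),\qquad
\Delta(\cO)=\max_{S\in\cF}w(S\setminus\cov(\cO)).
\]
A \emph{measure} is a nonnegative rational weight function on $U$. We treat two settings in parallel.
\begin{itemize}
\item In the \emph{general setting}, the double semi-ladder index is at most $\tau$. We put $d=\tau$, $h=(2K^2)^{K\tau+1}$ and $H=2h$. ``Efficiently'' means in time $K^{O(\tau^2K^2)}N^{O(1)}$.
\item In the \emph{semi-ladder setting}, the semi-ladder index is at most $\Gamma$. We put $d=\Gamma$ and $H=(K+1)^{\Gamma+1}$. ``Efficiently'' means in polynomial time.
\end{itemize}
In both settings the VC-dimension is at most $d$.

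\begin{lemma}[Grouping]\label{lem:group}
Let $\mu$ be a measure with $\mu(U)\le s\eta$, where $s\ge1$ and $\eta>0$. In polynomial time, any subfamily of $\cF$ can be partitioned into at most $(60s)^d$ groups such that $\mu(S\triangle S')\le\eta$ within each group.
\end{lemma}
\begin{proof}
Haussler's packing theorem~\cite{Hau} states that a family of VC-dimension at most $d$ whose pairwise symmetric differences have measure greater than $\mu(U)/x$, where $x\ge1$, has at most $\mathrm e(d+1)(2\mathrm ex)^d$ members. Greedily choose a maximal family of centres at pairwise distance greater than $\eta/2$, and assign each set to a nearest centre. With $x=2s$, the number of centres is at most $\mathrm e(d+1)(4\mathrm es)^d\le(60s)^d$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
The following hold in the semi-ladder setting.
\begin{enumerate}
\item If $X_0\supsetneq\dots\supsetneq X_r$, where $X_0\subseteq U$ and $X_i=X_{i-1}\cap S_i$ with $S_i\in\cF$, then $r\le\Gamma$.
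\item Given $\lambda>1$ and positive weights $v$ on a nonempty $X\subseteq U$, one can find in polynomial time $X'\subseteq X$ with $v(X')\ge v(X)/\lambda^\Gamma$ such that every $S\in\cF$ satisfies $X'\subseteq S$ or $v(S\cap X')\le v(X')/\lambda$.
\end{enumerate}
Both statements also hold with the roles of sets and elements exchanged.
\end{lemma}
\begin{proof}
Choose $x_i\in X_{i-1}\setminus S_i$. The pairs $(x_i,S_i)$ in reverse order form a semi-ladder, which proves part 1. For part 2, start with $X'=X$ and replace $X'$ by $X'\cap S$ while some $S$ violates the condition. Each step keeps more than a $1/\lambda$ fraction of the weight, and there are at most $\Gamma$ steps. Finally, a semi-ladder read backwards is a semi-ladder of the dual system, and conversely.
\end{proof}

\section{Safe Elements and the Ordering of the Universe}\label{sec:safe}

The first lemma is a Helly-type bound of the kind that underlies domination cores~\cite{FPST,LS,CMR}.

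\begin{lemma}\label{lem:helly}
In the general setting, suppose that small families $\cO_1,\dots,\cO_n$ and elements $x_1,\dots,x_n$ satisfy $x_j\in\cov(\cO_i)$ if and only if $i\ne j$. Then $n<h$.
\end{lemma}
\begin{proof}
Suppose that $n\ge h$. List each $\cO_i$ as a $K$-tuple, allowing repetitions. For $i\ne j$, let $c(i,j)$ be a position of $\cO_i$ whose set contains $x_j$. Start with $I_1=[n]$. In step $s$, choose $i_s\in I_s$, and let $I_{s+1}$ be a largest subset of $I_s\setminus\{i_s\}$ on which the pair $(c(j,i_s),c(i_s,j))$ has a constant value $(a_s,b_s)$. As long as $|I_s|\ge2$ we have $|I_{s+1}|\ge|I_s|/(2K^2)$, so $K\tau+1$ steps are possible.

Some $\tau+1$ steps have the same value $a_s=a$. For each of them take the element $x_{i_s}$, the $a$-th set of $\cO_{i_s}$ as its $A$-set, and the $b_s$-th set of $\cO_{i_s}$ as its $B$-set. This is a double semi-ladder of order $\tau+1$, a contradiction.
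\end{proof}

\begin{definition}
Let $v$ be positive weights on a nonempty $X\subseteq U$. An element $e\in X$ is \emph{$c$-safe} for $(X,v)$ if every small family $\cO$ that misses $e$ satisfies $v(X\setminus\cov(\cO))\ge v(X)/c$.
\end{definition}

The existence argument in the next proof is akin to the bound on the disagreement coefficient by the star number in active learning~\cite{HY}.

\begin{lemma}\label{lem:safe}
In both settings, an $H$-safe element for $(X,v)$ exists and can be found efficiently.
\end{lemma}
\begin{proof}
In the semi-ladder setting, apply Lemma~\ref{lem:descent} with $\lambda=K+1$ and return any $e\in X'$. If a small family misses $e$, none of its sets contains $X'$. It therefore misses weight at least $v(X')/(K+1)\ge v(X)/H$.

In the general setting, we first show that an $h$-safe element exists. Otherwise $X$ is a union of regions $X\setminus\cov(\cO)$, with $\cO$ small, each of weight less than $v(X)/h$. An inclusion-minimal collection of such regions with union $X$ has more than $h$ members. Each member has an element that lies in no other member. This contradicts Lemma~\ref{lem:helly}.

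To find an $H$-safe element, extend $v$ by zero and partition $\cF$ into at most $(120Kh)^\tau$ groups of diameter at most $v(X)/(2Kh)$. For each $e\in X$, pick from every group one set avoiding $e$, if there is one. By exhaustive search, compute the least weight $z(e)$ missed by a small family of picked sets. An $h$-safe element has $z(e)\ge v(X)/h$; return any $e$ satisfying this inequality. Replacing the sets of a small family that misses $e$ by the picks from their groups changes the missed weight by at most $v(X)/(2h)$. Hence $e$ is $2h$-safe. The search takes time $(Kh)^{O(\tau K)}N^{O(1)}$, as required.
\end{proof}

\begin{lemma}[Cores]\label{lem:core}
For every $X\subseteq U$ one can efficiently compute $\core(X)\subseteq X$ of size at most $H$ such that every small family covering $\core(X)$ covers $X$.
\end{lemma}
\begin{proof}
While $|X|>H$, delete an element that is $H$-safe for unit weights. A small family that misses it misses more than one element of $X$, and so misses one that remains.
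\end{proof}

\paragraph{The ordering.}
Let $Y_1=U$. For $t=1,\dots,|U|$, choose $S_t\in\cF$ maximizing $w(S_t\cap Y_t)$, and call this maximum $m_t$. Find an $H$-safe element $e_t$ for $(S_t\cap Y_t,w)$, and put $Y_{t+1}=Y_t\setminus\{e_t\}$. Then $m_1\ge m_2\ge\dots\ge m_{|U|}>0$, and safety gives
\begin{equation}\label{eq:key}
\cO\text{ is small and misses }e_t\quad\Longrightarrow\quad\Delta(\cO)\ge m_t/H.
\end{equation}
For $\theta>0$, the \emph{forced part} is the prefix $\Phi_\theta=\{e_t:m_t>H\theta\}$.

\begin{lemma}\label{lem:forced}
Every small family $\cO$ with $\Delta(\cO)\le\theta$ covers $\Phi_\theta$. Every $S\in\cF$ satisfies $w(S\setminus\Phi_\theta)\le H\theta$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:key}. For the second, $U\setminus\Phi_\theta$ is either empty or equal to some $Y_t$ with $m_t\le H\theta$.
\end{proof}

\section{Additive Approximation for Weighted Partial Set Cover}\label{sec:alg}

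\subsection{Representatives for the light part}

In the general setting, the next proof alternates greedy selection with grouping, in the spirit of the coverage schemes of~\cite{BKL,BCM}. The semi-ladder setting needs a different argument, since the kernel requires a bound polynomial in $1/\delta$.

\begin{lemma}\label{lem:light}
Let $\delta\in(0,1]$, let $\emptyset\ne\cG\subseteq\cF$, and let $\nu$ be a measure with $\nu(S)\le1$ for all $S\in\cG$. One can compute $\cG'\subseteq\cG$ of size at most $R(\delta)$ such that, for every $S\in\cG$ and every $T\subseteq U$ with $\nu(T)\le K$, some $S'\in\cG'$ satisfies
\[
\nu(S'\setminus T)\ge\nu(S\setminus T)-\delta.
\]
In the general setting, $R(\delta)=(K/\delta)^{O(\tau/\delta)}$ and the time is $R(\delta)N^{O(1)}$. In the semi-ladder setting, $R(\delta)=(2K/\delta)^\Gamma$ and the time is polynomial.
\end{lemma}
\begin{proof}
\emph{General setting.}
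Let $q=\lceil3/\delta\rceil$. We use a recursion with $q$ levels. A call receives a nonempty subfamily and a region $Z$; the first call receives $\cG$ and $U$. The call greedily chooses sets $C_1,\dots,C_{Kq}$ from its subfamily, allowing repetitions, so that $C_j$ maximizes the measure of
\[
Q_j=(C_j\cap Z)\setminus(C_1\cup\dots\cup C_{j-1}).
\]
It adds these sets to $\cG'$ and puts $Q=\bigcup_jQ_j$, so that $\nu(Q)\le Kq$. Unless it is on the last level, it partitions its subfamily into at most $(60Kq^3)^\tau$ groups of diameter at most $1/q^2$ under the restriction of $\nu$ to $Q$. It then recurses on each group with the region $Z\setminus Q$. The size and time bounds follow.

Fix $S$ and $T$, and follow the $q$ calls whose subfamily contains $S$. Their sets $Q$ are disjoint, so one of these calls has $\nu(S\cap Q)\le1/q$. In that call, the greedy rule gives $\nu(Q_j)\ge\nu(S\cap Z)-1/q$ for every $j$. The $Kq$ sets $Q_j$ are disjoint, so one of them has $\nu(Q_j\cap T)\le1/q$. For this $j$,
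\[
\nu((C_j\cap Z)\setminus T)\ge\nu(S\cap Z)-2/q.
\]
The sets $C_j$ and $S$ were in the same group at every earlier level, so $\nu((C_j\triangle S)\setminus Z)\le q/q^2$. Thus $S'=C_j$ loses at most $3/q\le\delta$.

\emph{Semi-ladder setting.}
Scan $\cG$ in nonincreasing order of measure. Skip $S$ if there is a probability distribution on the sets kept so far under which every element outside $S$ is covered with probability at most $\delta/K$. This is a linear feasibility problem. Otherwise keep $S$.

A kept set represents itself. If $S$ is skipped and $S'$ is drawn from its distribution, then $\nu(S')\ge\nu(S)$, and so
\[
\nu(S'\setminus T)\ge\nu(S\setminus T)-\nu((S'\setminus S)\cap T).
\]
The last term has expectation at most $(\delta/K)\nu(T)\le\delta$, so a suitable $S'$ exists.

Suppose that more than $\lambda^\Gamma$ sets are kept, where $\lambda=2K/\delta$. Apply the dual form of Lemma~\ref{lem:descent} to them with unit weights. We obtain $n\ge2$ kept sets such that each element lies either in all of them or in at most $n/\lambda\le(n-1)\delta/K$ of them. The last of these sets to be scanned would have been skipped, using the uniform distribution on the other $n-1$. This is a contradiction.
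\end{proof}

\subsection{A single scale}

\begin{lemma}\label{lem:scale}
Given $\theta>0$ and $\eps\in(0,1]$, one can compute $\cF_\theta\subseteq\cF$ with
\[
|\cF_\theta|\le(360K^2H/\eps)^d\cdot R\bigl(\eps/(4K)\bigr)
\]
such that, for every small $\cO$ with $\Delta(\cO)\le\theta$, some $\cS\subseteq\cF_\theta$ satisfies $|\cS|\le|\cO|$ and $f(\cS)\ge f(\cO)-\eps\theta$. Apart from at most $|\cF|$ calls to Lemma~\ref{lem:light} with $\delta=\eps/(4K)$, the computation is efficient.
\end{lemma}
\begin{proof}
\emph{The three parts.}
Write $\Phi=\Phi_\theta$ and start with $G=\emptyset$. While some $S\in\cF$ has $w(S\setminus(\Phi\cup G))>2\theta$, add the piece $S\setminus(\Phi\cup G)$ to $G$. At the end, put $L=U\setminus(\Phi\cup G)$. Every set has weight at most $2\theta$ in $L$.

Let $\cO$ be as in the statement. It misses weight at most $\theta$ of each piece, so it covers at least half the weight of $G$. By Lemma~\ref{lem:forced},
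\[
w(G)\le2w(\cov(\cO)\setminus\Phi)\le2KH\theta.
\]
If $w(G)$ exceeds $2KH\theta$, then no such $\cO$ exists, and we return the empty family.

\emph{The representatives.}
Let $\eta=\eps\theta/(2K)$. Define a measure $\mu$ that gives $2\eta$ to each element of $\core(\Phi)$, agrees with $w$ on $G$, and vanishes elsewhere. Then
\[
\mu(U)\le2\eta H+2KH\theta\le(6K^2H/\eps)\,\eta.
\]
Lemma~\ref{lem:group} partitions $\cF$ into at most $(360K^2H/\eps)^d$ groups of diameter at most $\eta$. Two sets in one group have the same trace on $\core(\Phi)$, and they differ by weight at most $\eta$ on $G$. Apply Lemma~\ref{lem:light} to each group, with $\nu(X)=w(X\cap L)/(2\theta)$ and $\delta=\eps/(4K)=\eta/(2\theta)$. Let $\cF_\theta$ be the union of the outputs.

\emph{The exchange.}
Replace the sets of $\cO$ one at a time. When replacing $S$, let $T$ be the union of the other current sets. Then $\nu(T)\le K$, so Lemma~\ref{lem:light} supplies a replacement from the group of $S$. The covered weight drops by at most $\eta$ in $L$ and by at most $\eta$ in $G$. The total loss on $G\cup L$ is at most $2K\eta=\eps\theta$. By Lemma~\ref{lem:forced}, $\cO$ covers $\Phi$. The final family therefore covers $\core(\Phi)$ and hence $\Phi$, so nothing is lost there.
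\end{proof}

\subsection{The target determines the scale}

Let $t^*$ be the least index with $w(\{e_1,\dots,e_{t^*}\})\ge W$. Put $P=\{e_1,\dots,e_{t^*}\}$ and $m=m_{t^*}$. Any family covering $P$ is a solution.

\begin{lemma}\label{lem:range}
Every small solution $\cO$ has $\Delta(\cO)\le(K+1)m$. If it does not cover $P$, then also $\Delta(\cO)\ge m/H$.
\end{lemma}
\begin{proof}
Let $P'=P\setminus\{e_{t^*}\}$. Every set has weight at most $m$ outside $P'$, so
\[
w(P')<W\le f(\cO)\le w(P'\cap\cov(\cO))+Km.
\]
Thus $\cO$ misses weight at most $Km$ in $P'$, and a further set adds at most $Km+m$. The second claim follows from~\eqref{eq:key}, because $m_t\ge m$ for $t\le t^*$.
\end{proof}

\begin{lemma}\label{lem:family}
One can efficiently compute $\cF'\subseteq\cF$ with the following property. If $\opt(\cI)\le k$, then some $\cS\subseteq\cF'$ with $|\cS|\le\opt(\cI)+1$ covers $P$ or satisfies $f(\cS)\ge W+m/(2H)$. The size of $\cF'$ is $K^{O(\tau^2K)}$ in the general setting and $(K+1)^{\Gamma^2+O(\Gamma)}$ in the semi-ladder setting.
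\end{lemma}
\begin{proof}
Keep one set for each trace on $\core(P)$. By the Sauer--Shelah lemma, there are at most $(H+1)^d$ traces. Also keep the families $\cF_\theta$ of Lemma~\ref{lem:scale}, with $\eps=1/4$, for
\[
\theta=2^jm/H,\qquad 0\le j\le\lceil\log_2((K+1)H)\rceil.
\]
In total we keep $O(\log(KH))\cdot(1440K^2H)^d\cdot R(1/(16K))$ sets. Substituting $d$, $H$ and $R$ gives the stated bounds.

Let $\cO$ be an optimal solution, with $|\cO|\le k$. If it covers $P$, replace each of its sets by the kept set with the same trace on $\core(P)$. The result covers $P$.

Otherwise, by Lemma~\ref{lem:range}, one of our values $\theta$ lies in $[\Delta(\cO),2\Delta(\cO)]$. Add to $\cO$ a set attaining $\Delta(\cO)$. The resulting family $\cO^+$ is small and satisfies $\Delta(\cO^+)\le\Delta(\cO)\le\theta$. Lemma~\ref{lem:scale} gives $\cS\subseteq\cF_\theta$ with $|\cS|\le|\cO|+1$ and
\[
f(\cS)\ge f(\cO)+\Delta(\cO)-\theta/4\ge W+\Delta(\cO)/2\ge W+m/(2H).\qedhere
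\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $\cF'$ in the general setting and test its $K^{O(\tau^2K^2)}$ small subfamilies. If none is a solution, then $\opt(\cI)>k$ by Lemma~\ref{lem:family}.
\end{proof}

\section{A Polynomial Kernel Losing One Set}\label{sec:kernel}

We now work in the semi-ladder setting, with $\Gamma$ fixed. Lemma~\ref{lem:family} leaves $M=|\cF'|\le(K+1)^{\Gamma^2+O(\Gamma)}$ sets. It remains to remove the weights and to shrink each set to $(K+1)^{O(\Gamma)}$ elements. We use derandomized independent rounding.

\begin{proposition}[Raghavan~\cite{Rag}]\label{prop:round}
There is an absolute constant $C\ge1$ with the following property. Suppose we are given $r$ subsets of a finite set with nonnegative rational weights, each of weight at most $s$, and a number $\ell$ with $\log_2(r+1)\le\ell\le s$. In deterministic polynomial time, every weight can be rounded up or down to an integer so that the weight of each of the subsets changes by at most $C\sqrt{s\ell}$.
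\end{proposition}

Let $\Phi=\Phi_{(K+1)m}$, $V=U\setminus\Phi$ and $W_1=W-w(\Phi)$. By Lemmas~\ref{lem:forced} and~\ref{lem:range}, every small solution covers $\Phi$. Since $\Phi\subseteq P\setminus\{e_{t^*}\}$, we have $W_1>0$. Define
\[
\ell=\Gamma\lceil\log_2(M+1)\rceil,\quad D=\lceil4C^2(K+1)H^5\ell\rceil,\quad
u=\frac{m}{4H^2D},\quad s=4(K+1)H^3D.
\]
One element of the kernel will stand for weight $u$, and $D$ is the error allowed in these units. By Lemma~\ref{lem:forced}, every set has weight at most $(K+1)Hm=su$ in $V$.

\begin{lemma}\label{lem:sparse}
In polynomial time one can compute integers $n(e)\ge0$, for $e\in V$, such that every small $\cS\subseteq\cF'$ satisfies
\[
\bigl|\,n(\cov(\cS)\cap V)-w(\cov(\cS)\cap V)/u\,\bigr|\le D.
\]
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:round} to the weights $w/u$ on $V$ and to the traces on $V$ of all intersections of between $1$ and $\Gamma$ sets of $\cF'$. Each has error at most $C\sqrt{s\ell}\le D/H$. It suffices to write the indicator of $\cov(\cS)$ as a signed sum of at most $H$ indicators of such intersections.

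Let $\cS=\{S_1,\dots,S_j\}$. The claim is immediate if some $S_i$ equals $U$, so assume otherwise. Let $E(X,i)$ be the indicator of $X\setminus(S_1\cup\dots\cup S_i)$. If one of $S_1,\dots,S_i$ contains $X$, then $E(X,i)=0$. Otherwise we expand
\[
E(X,i)=\mathbf 1_X-\sum_{i'=1}^{i}E(X\cap S_{i'},\,i'-1),
\]
where every $X\cap S_{i'}$ is a proper subset of $X$. Starting from $E(U,j)$, this recursion has branching at most $K$, and depth at most $\Gamma$ by Lemma~\ref{lem:descent}. Hence $\mathbf 1_U-E(U,j)$ is a signed sum of at most $K+\dots+K^\Gamma\le H$ terms of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
\emph{Construction.}
Let $\Lambda=Ks+2D$. The instance $\cI'$ has $n(e)$ copies of each $e\in V$, a further $2D$ copies of each element of $\core(P)$, and a further $\Lambda$ copies of each element of $\core(\Phi)$. Its sets are those of $\cF'$, each containing all copies of its elements. Copies lying in no set are deleted. The target is
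\[
W'=\Lambda|\core(\Phi)|+2D|\core(P)|+\lceil W_1/u\rceil-D.
\]
Consider a small $\cS\subseteq\cF'$ that misses $\alpha$ elements of $\core(\Phi)$ and $\beta$ elements of $\core(P)$. Put $y=n(\cov(\cS)\cap V)$. Then $\cS$ is a solution of $\cI'$ if and only if
\begin{equation}\label{eq:test}
y\ge W_1/u-D+\Lambda\alpha+2D\beta.
\end{equation}

\emph{Property (b).}
Suppose that \eqref{eq:test} holds. Lemma~\ref{lem:sparse} gives $y\le Ks+D$, which forces $\alpha=0$. So $\cS$ covers $\Phi$. If $\beta=0$, then $\cS$ covers $P$ and is a solution of $\cI$. If $\beta\ge1$, then $y\ge W_1/u+D$. By Lemma~\ref{lem:sparse}, $w(\cov(\cS)\cap V)\ge W_1$, and so $f(\cS)\ge W$.

\emph{Property (a).}
Take $\cS$ from Lemma~\ref{lem:family}. It is a small solution of $\cI$, so it covers $\Phi$. Hence $\alpha=0$ and $y\ge(f(\cS)-w(\Phi))/u-D$. If $\cS$ covers $P$, then $\beta=0$ and \eqref{eq:test} holds. Otherwise
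\[
y\ge W_1/u+m/(2Hu)-D=W_1/u-D+2DH,
\]
and \eqref{eq:test} holds because $\beta\le H$. In particular, if $\cI'$ has fewer than $W'$ elements, we may report that $\opt(\cI)>k$.

\emph{Size.}
Each of the $M$ sets has at most $s+D+2DH+\Lambda H=(K+1)^{O(\Gamma)}$ elements. The incidence lists and the target therefore take $(k+2)^{\Gamma^2+O(\Gamma)}$ bits.
\end{proof}

\begin{corollary}\label{cor:psaks}
For all fixed $\Gamma$ and $\eps>0$, \textsc{Weighted Partial Set Cover} on instances of semi-ladder index at most $\Gamma$ has a $(1+\eps)$-approximate kernel, in the sense of~\cite{LPRS}, of size $(k+2)^{\Gamma^2+O(\Gamma)}$.
\end{corollary}
\begin{proof}
In that framework a solution $\cS$ costs $\min\{|\cS|,k+1\}$. If $\opt(\cI)\le1/\eps$, solve the instance by exhaustive search. Otherwise apply Theorem~\ref{thm:kernel}. If it reports that $\opt(\cI)>k$, then $\cF$ is a solution of optimal cost. If it outputs $\cI'$, lift a solution with at most $k+1$ sets to itself, and a larger one to $\cF$. By (b), this gives a solution of no greater cost. By (a), the optimal cost of $\cI'$ is at most $1+\eps$ times that of $\cI$ when $\opt(\cI)\le k$. When $\opt(\cI)>k$, it is at most $k+1$, the optimal cost of $\cI$.
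\end{proof}

\section{Applications}\label{sec:app}

\subsection{Partial domination in weakly closed graphs}

A graph is \emph{weakly $\gamma$-closed} if every nonempty induced subgraph has a vertex that, within the subgraph, has fewer than $\gamma$ common neighbours with each of its non-neighbours. Threshold graphs are weakly $1$-closed and have unbounded semi-ladder index, so the theorem of~\cite{KSSU} does not cover this class. \textsc{Dominating Set} is FPT on it~\cite{LS}. The next lemma and Theorem~\ref{thm:alg} give the $k+1$ guarantee for weighted \textsc{Partial Dominating Set} in time $(k+1)^{O(\gamma^2k^2)}N^{O(1)}$.

\begin{lemma}
The closed neighbourhoods of a weakly $\gamma$-closed graph have double semi-ladder index less than $4\gamma$.
\end{lemma}
\begin{proof}
Suppose that $e_i$, $A_i=\mathsf N[a_i]$ and $B_i=\mathsf N[b_i]$ form a double semi-ladder of order $4\gamma$. Let $Z$ consist of all $e_i$, the $a_i$ with $i>2\gamma$, and the $b_i$ with $i\le2\gamma$. Some $v\in Z$ satisfies $|\mathsf N[v]\cap\mathsf N[x]\cap Z|<\gamma$ for all $x\in Z\setminus\mathsf N[v]$. By symmetry, $v\in\{e_i,b_i\}$ for some $i\le2\gamma$.

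If $v=e_i$, then taking $x=b_i$ shows that $e_j\notin\mathsf N[e_i]$ for some $j$ with $i<j\le i+\gamma$. The $\gamma$ vertices $a_l$ with $l>3\gamma$ lie in $\mathsf N[e_i]\cap\mathsf N[e_j]$, a contradiction.

If $v=b_i$, then for each $l>3\gamma$ the set $\mathsf N[b_i]\cap\mathsf N[a_l]$ contains $e_{2\gamma+1},\dots,e_{3\gamma}$, and so $a_l\in\mathsf N[b_i]$. These $\gamma$ vertices $a_l$ lie in $\mathsf N[b_i]\cap\mathsf N[e_i]$, again a contradiction.
\end{proof}

\subsection{Minimizing the uncovered weight}

Kar, Saha and Sahu~\cite{KSS} find $k$ sets whose uncovered weight is within a factor $1+\eps$ of the minimum, in time $(\Gamma k/\eps)^{O((\Gamma^2k/\eps)\log(2k/\eps))}N^{O(1)}$. Lemma~\ref{lem:scale} extends this to the larger class. On their class, it makes the dependence on $1/\eps$ polynomial for fixed $k$ and $\Gamma$.

\begin{theorem}
For $\eps\in(0,1]$, one can find at most $k$ sets whose uncovered weight is at most $1+\eps$ times the minimum. The time is $(K/\eps)^{O(\tau^2k^2/\eps)}N^{O(1)}$ in the general setting, and $K^{O(\Gamma^2k)}\eps^{-O(\Gamma k)}N^{O(1)}$ in the semi-ladder setting.
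\end{theorem}
\begin{proof}
Let $\cO$ be an optimal choice of at most $k$ sets. If it covers $U$, a cover is found by searching among one set for each trace on $\core(U)$. Otherwise let $e_t$ be the first element it misses. Then $m_t/H\le\Delta(\cO)\le m_t$, so some $\theta=2^jm_t/H$ with $0\le j\le\lceil\log_2H\rceil$ lies in $[\Delta(\cO),2\Delta(\cO)]$. For all $t$ and $j$, compute $\cF_\theta$ with accuracy $\eps/2$ and search its subfamilies of size at most $k$. The best family found covers weight at least $f(\cO)-\eps\Delta(\cO)$. Finally, $\Delta(\cO)$ is at most the weight that $\cO$ leaves uncovered.
\end{proof}

\section{Conclusion}

One extra set makes \textsc{Weighted Partial Set Cover} fixed-parameter tractable whenever the double semi-ladder index is bounded, and this condition is exact once local combinations are allowed. Under bounded semi-ladder index, the same extra set gives a kernel with exponent $\Gamma^2+O(\Gamma)$, whose leading term is optimal. We leave three questions open.
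\begin{enumerate}
\item Can the factor $k^2$ in the exponent of Theorem~\ref{thm:alg} be reduced?
\item Theorem~\ref{thm:dich} concerns the classes $\cC[r]$. On an arbitrary hereditary class, does an FPT algorithm for \textsc{Set Cover} imply the $k+1$ guarantee for \psc?
\item Theorem~\ref{thm:lower} concerns kernels that lose one set. Can a $(1+\eps)$-approximate kernel have exponent $o(\Gamma^2)$?
\end{enumerate}

\end{document}
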